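\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stable cones for quasilinear Bernoulli problems]{Stable cones for quasilinear Bernoulli problems in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-phase Bernoulli problem for the $p$-Laplacian in $\R^3$ and prove that its stable homogeneous solutions are flat for $6/5\le p\le 11$. The same conclusion holds for rotationally invariant operators with ellipticity ratio at most $4$. For the remaining values of $p$ we bound the topology of a stable cone. As a consequence, for $6/5\le p\le 11$, a minimizing free boundary in $\R^3$ is smooth near every point at which the minimizer is almost homogeneous at one scale.
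\end{abstract}

\maketitle

\section{Introduction}

This paper deals with conical singularities of the free boundary problem
\begin{equation}\label{pB}
\dv\big(|\nabla u|^{p-2}\nabla u\big)=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }\Gamma(u):=\partial\{u>0\},
\end{equation}
where $1<p<\infty$ and $u\ge0$. These are the Euler--Lagrange conditions of
\[
\mathcal J_p(u)=\frac1p\int\Big(|\nabla u|^p+(p-1)\chi_{\{u>0\}}\Big)\,dx .
\]
For $p=2$, Caffarelli, Jerison and Kenig \cite{CJK} proved that there are no singular minimizing cones in $\R^3$. We ask whether this remains true for $p\ne2$. Dimension three is the first in which the answer can depend on the operator. Indeed, minimizing free boundaries in the plane are smooth for a large class of convex integrands, while a singular quasilinear minimizer in $\R^3$ is announced in \cite{DNY}.

We work with the more general problem
\begin{equation}\label{FB}
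\dv\Big(F'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=0\ \text{ in }\{u>0\},\qquad |\nabla u|=1\ \text{ on }\Gamma(u).
\end{equation}
Here $F\in C([0,\infty))\cap C^\infty((0,\infty))$ satisfies $F(0)=0$ and $F',F''>0$ on $(0,\infty)$, and is normalized by $F'(1)=1$. Problem \eqref{pB} corresponds to $F(t)=t^p/p$.

By a \emph{regular cone} we mean a continuous, one-homogeneous function $u:\R^3\to[0,\infty)$, not identically zero, with the following properties. The set
\[
\Omega=\{u>0\}\cap\Sph
\]
has smooth boundary and lies locally on one side of it, the restriction of $u$ to $\overline\Omega$ is smooth, and \eqref{FB} holds. The cone is \emph{flat} if $u=(x\cdot e)_+$ for a unit vector $e$. It is \emph{stable} if the second variation of the energy is nonnegative away from the origin; see \eqref{stab}.

Our main result is the following.

\begin{theorem}\label{thm1}
Let $\frac65\le p\le 11$. Every stable regular cone for \eqref{pB} in $\R^3$ is flat. Moreover, every nonzero one-homogeneous minimizer of $\mathcal J_p$ in $\R^3$ is flat.
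\end{theorem}

For general integrands it is enough to control the ellipticity ratio.

\begin{theorem}\label{thm2}
Assume that
\begin{equation}\label{ell}
\lambda\le \frac{tF''(t)}{F'(t)}\le\Lambda\qquad\text{for }0<t\le1,
\end{equation}
where $0<\lambda\le1\le\Lambda$. If $\Lambda\le4\lambda$, then every stable regular cone for \eqref{FB} in $\R^3$ is flat.
\end{theorem}

For the exponents not covered by Theorem \ref{thm1} we obtain a topological restriction. Set
\begin{equation}\label{Kp}
K_p=\begin{cases}\dfrac{p+1}{12(p-1)}+\dfrac1{288}&\text{if }1<p<2,\\[3mm] \dfrac{p+1}{12}&\text{if }p\ge3.\end{cases}
\end{equation}

\begin{theorem}\label{thm3}
Let $1<p<\frac65$ or $p>11$, and let $u$ be a nonflat stable regular cone for \eqref{pB} in $\R^3$, with $\Omega$ connected. Then the number $k$ of components of $\partial\Omega$ satisfies $2\le k<2K_p$.
\end{theorem}

We now describe earlier work. For $p=2$ the theory begins with Alt and Caffarelli \cite{AC}, and the monotonicity formula of Weiss \cite{W} reduces regularity to the classification of cones. Minimizing cones are flat in dimension three \cite{CJK} and four \cite{JS}. Dimensions five and six are treated in the recent preprint \cite{O}, and a singular example exists in dimension seven \cite{DJ}.

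Quasilinear problems were introduced by Alt, Caffarelli and Friedman \cite{ACF}, and the basic theory for $\mathcal J_p$ is due to Danielli and Petrosyan \cite{DP}. Petrosyan \cite{P} used compactness to transfer full regularity from $p=2$ to an unspecified neighborhood of $2$. Recently De Rosa, Neumayer and Yu \cite{DNY} proved that, for every $p>1$, the singular set has codimension strictly larger than two. This settles the planar case, but it allows conical singularities in $\R^3$. To our knowledge, such singularities had been excluded without symmetry assumptions only in the perturbative range of \cite{P}.

As in \cite{CJK}, we compare two estimates for the total geodesic curvature of $\partial\Omega$: a lower bound from the Gauss--Bonnet theorem and an upper bound from stability. The radial test function used there does not give a useful bound for $p<2$, because the coefficient $|\nabla u|^{p-2}$ is not controlled from above. We multiply the test function by $|\nabla u|^{2-p}$, and we cancel the resulting second derivatives by means of the identity
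\begin{equation}\label{key}
\dv\big((\nabla V)V\big)=\tr\big[(\nabla V)^2\big]
\end{equation}
for the divergence-free stress field $V$. This identity, together with the positivity of its right-hand side, is the tool used by Antonini, Ciraolo and Farina \cite{AnCiFa} to prove Sobolev regularity of the stress field; see also \cite{CM,GM}.

Theorem \ref{thm1} has two consequences for minimizers which are not assumed to be homogeneous.

\begin{proposition}\label{prop-eps}
Let $\frac65\le p\le11$. There exists $\delta=\delta(p)>0$ with the following property. If $u$ minimizes $\mathcal J_p$ in $B_2\subset\R^3$, $0\in\Gamma(u)$ and
\[
\int_{B_1}|x\cdot\nabla u-u|\,dx\le\delta,
\]
then $\Gamma(u)\cap B_\delta$ is a smooth surface.
\end{proposition}

\begin{corollary}\label{cor}
Let $\frac65\le p\le11$, let $u$ minimize $\mathcal J_p$ in an open subset of $\R^3$, and let $0\in\Gamma(u)$. Set $u_r(x)=u(rx)/r$.
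\begin{itemize}
\item[(i)] If $u_{r_j}$ converges locally uniformly to a one-homogeneous function along some sequence $r_j\to0$, then $\Gamma(u)$ is smooth near $0$.
\item[(ii)] If $u$ is a minimizer in $\R^3$ and the same holds along some sequence $r_j\to\infty$, then $u=(x\cdot e)_+$ for a unit vector $e$.
\end{itemize}
\end{corollary}

\begin{remark}
Our results stop short of a complete answer in two respects. We do not classify stable cones for $p<6/5$ or $p>11$, and we do not claim that these thresholds are sharp. Also, we do not prove that every minimizing free boundary in $\R^3$ is smooth, since for $p\neq2$ we have no substitute for the Weiss formula to make blow-ups homogeneous. Proposition \ref{prop-eps} shows that, in our range, a singularity would have to stay a definite distance from being conical at every small scale.
\end{remark}

Section \ref{s2} fixes the notation and contains the stability inequality. In Section \ref{s3} we study the stress field of a cone and bound the total curvature of $\partial\Omega$ from below. The upper bounds are proved in Section \ref{s4}, and the results stated above in Section \ref{s5}.

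\section{Notation and the variational setting}\label{s2}

We write $|\Omega|$ for the area of $\Omega\subset\Sph$. Integrals over $\Omega$ and $\partial\Omega$ are taken with respect to area and arclength. The symbols $\nabla$ and $\dv$ always refer to $\R^3$, and $\nabla Z$ is the matrix $(\partial_jZ^i)$.

Let $u$ be a regular cone. On $\overline{\{u>0\}}\setminus\{0\}$, with derivatives taken from the positive side, we set
\[
w=|\nabla u|,\qquad \ell=\log w,\qquad \nu=\frac{\nabla u}{w}.
\]
These functions are zero-homogeneous. They are smooth, because $w\ge u/|x|>0$ in $\{u>0\}$ and $w=1$ on the boundary. On $\partial\Omega$, the vector $\nu$ is the inner conormal. We also set
\[
\sigma(t)=\frac{F'(t)}t,\qquad q(t)=\frac{tF''(t)}{F'(t)},
\]
and we evaluate these functions at $w$ unless stated otherwise. Note that $\sigma(1)=1$ and $t\sigma'(t)=(q(t)-1)\sigma(t)$. For the $p$-Laplacian, $\sigma=w^{p-2}$ and $q=p-1$.

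The stress field $V=F'(w)\nu$ satisfies $\dv V=0$ and
\begin{equation}\label{DV}
\nabla V=F'(w)\,BN,\qquad\text{where}\quad B=I+(q-1)\,\nu\otimes\nu,\quad N=\frac{D^2u}{w}.
\end{equation}
Thus $\tr(BN)=0$. Since $\nabla\ell=N\nu$, we have $\dv\nu=\tr N-\nu\cdot\nabla\ell=-q\,\nu\cdot\nabla\ell$. On $\partial\Omega$ we define
\begin{equation}\label{kappa}
\kappa=\dv\nu=-q\,\nu\cdot\nabla\ell=-\nu\cdot B\nabla\ell .
\end{equation}
This is the geodesic curvature of $\partial\Omega$, with the sign which is positive when $\Sph\setminus\Omega$ is a small spherical cap.

If $Z$ is a $C^1$ vector field on $\overline{\{u>0\}}\setminus\{0\}$, homogeneous of degree $d$, then the divergence theorem on the sphere gives
\begin{equation}\label{div}
\int_\Omega\dv Z=-\int_{\partial\Omega}Z\cdot\nu+(d+2)\int_\Omega Z\cdot x .
\end{equation}
The choice $Z=V$ shows that the length of $\partial\Omega$ equals $2\int_\Omega\sigma u>0$. In particular $\partial\Omega\ne\emptyset$.

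We call $u$ \emph{stable} if
\begin{equation}\label{stab}
\int_{\Gamma(u)}(\dv\nu)\,\varphi^2\,d\mathcal H^2\le\int_{\{u>0\}}\sigma\,B\nabla\varphi\cdot\nabla\varphi\,dx
\end{equation}
for every $\varphi\in C_c^\infty(\R^3\setminus\{0\})$. By extension and approximation, \eqref{stab} then holds for all compactly supported $C^1$ functions on $\overline{\{u>0\}}\setminus\{0\}$.

Minimizers are always nonnegative, and minimality refers to compactly supported perturbations. The next lemma is the usual second variation formula (compare \cite{CJK,JS,DNY}).

\begin{lemma}\label{lem-stab}
If a regular cone minimizes $\int\big(F(|\nabla u|)+(1-F(1))\chi_{\{u>0\}}\big)\,dx$ in a ball centered at the origin, then it is stable.
\end{lemma}

\begin{proof}
By scaling, we may assume that $\varphi$ is supported in that ball. In a neighborhood of $\operatorname{supp}\varphi$, extend $u|_{\{u>0\}}$ to a smooth function $\tilde u$ which is negative outside $\overline{\{u>0\}}$. Put $v_t=\tilde u+t\varphi$, and let $j(t)$ be the energy of $(v_t)_+$ in this neighborhood. The boundary of $\{v_t>0\}$ moves outward with speed $\varphi/|\nabla v_t|$. Hence, for small $t$,
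\[
j'(t)=\int_{\{v_t>0\}}\sigma(|\nabla v_t|)\nabla v_t\cdot\nabla\varphi\,dx+\int_{\{v_t=0\}}G(|\nabla v_t|)\,\varphi\,d\mathcal H^2,
\]
where $G(r)=(F(r)+1-F(1))/r$ satisfies $G(1)=1$ and $G'(1)=0$. At $t=0$ the derivatives of the two integrals are, respectively,
\[
\int_{\{u>0\}}\sigma B\nabla\varphi\cdot\nabla\varphi\,dx+\int_{\Gamma(u)}\varphi\,\partial_\nu\varphi\,d\mathcal H^2
\quad\text{and}\quad
-\int_{\Gamma(u)}\varphi\,(\partial_\nu\varphi+\varphi\dv\nu)\,d\mathcal H^2 .
\]
So $j''(0)\ge0$ is exactly \eqref{stab}.
\end{proof}

The components of $\Omega$ have disjoint closures. Restricting a stable regular cone to the cone over one component, and extending by zero, therefore gives another stable regular cone. Two hemispheres cannot have disjoint closures, so $u$ is flat if all these restrictions are flat. For this reason, \emph{in Sections \ref{s3} and \ref{s4} we assume that $\Omega$ is connected}.

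Finally, we list the known facts on minimizers of $\mathcal J_p$ in dimension three that we need. They are not used for the statements about stable regular cones. A point of $\Gamma(u)$ is \emph{regular} if $\{u>0\}$ is a $C^{1,\mu}$ epigraph near it, for some $\mu>0$.

\begin{itemize}
\item[(F1)] Let $u_j$ be minimizers in $B_2$ with $0\in\Gamma(u_j)$. They are locally uniformly Lipschitz, and a subsequence converges locally uniformly to a minimizer $u_0$ with $0\in\Gamma(u_0)$. See \cite{DP}.
\item[(F2)] If in (F1) we have $u_0=(x\cdot e)_+$ in $B_1$, with $|e|=1$, then there are $r_0,\mu,C>0$ such that, for large $j$ in the subsequence, every point of $\Gamma(u_j)\cap B_{r_0}$ is regular and $\|\nabla u_j\|_{C^{0,\mu}(\{u_j>0\}\cap B_{r_0})}\le C$. Near a regular point of any minimizer $u$, the free boundary is smooth, $u$ is smooth up to it, and \eqref{pB} holds classically. See \cite{DP,KN}.
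\item[(F3)] The points of $\Gamma(u)$ which are not regular form an $\mathcal H^1$-null set. See \cite[Theorem 1.6]{DNY}, whose normalization differs from ours by a constant multiple of $u$.
\end{itemize}

\section{The stress field of a cone}\label{s3}

In this section $u$ is a regular cone, not necessarily stable. At a point $x\in\overline\Omega$ put
\[
s=x\cdot\nu=\frac uw\in[0,1],\qquad c=\sqrt{1-s^2},\qquad m=s^2+qc^2>0,
\]
and choose an orthonormal basis $e_1,e_2$ of $x^\perp$ such that $\nu=ce_1+sx$. By homogeneity $Nx=0$. The quadratic form $B$, restricted to $x^\perp$, has matrix $\operatorname{diag}(m,1)$. Thus the equation $\tr(BN)=0$ says that
\[
N|_{x^\perp}=\begin{pmatrix}-\alpha&\beta\\ \beta&m\alpha\end{pmatrix}
\]
for some $\alpha,\beta\in\R$. We set
\[
Q=m\alpha^2+\beta^2=-\det N|_{x^\perp}\ge0 .
\]
Note that $Q=0$ only where $D^2u=0$. Since $\nabla\ell=N\nu=c(-\alpha e_1+\beta e_2)$, we find
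\begin{equation}\label{alg}
\begin{gathered}
\nu\cdot\nabla\ell=-c^2\alpha,\qquad B\nabla\ell\cdot\nabla\ell=c^2Q,\qquad B\nabla\ell\cdot x=(1-q)c^2s\alpha,\\
Bx\cdot x=1+(q-1)s^2,\qquad \tr\big[(BN)^2\big]=2mQ .
\end{gathered}
\end{equation}
The basis is used only pointwise. The quantities $Q$ and $c^2\alpha$ do not depend on it, and they are smooth on $\overline\Omega$.

\begin{lemma}\label{lem-id}
On $\Omega$ we have
\begin{equation}\label{sub}
\dv(B\nabla\ell)=2s^2Q .
\end{equation}
Moreover, for every $b\in C^1((0,\infty))$,
\begin{equation}\label{id}
b(1)\int_{\partial\Omega}\kappa=\int_\Omega\Big[2b(w)s^2Q+wb'(w)c^2Q-b(w)(1-q)c^2s\alpha\Big].
\end{equation}
\end{lemma}

\begin{proof}
Since $\dv V=0$, we have $\partial_i(V^j\partial_jV^i)=\partial_iV^j\partial_jV^i$, which is \eqref{key}. By \eqref{DV}, $(\nabla V)V=F'(w)^2B\nabla\ell$. Also $\nabla\big(F'(w)^2\big)=2qF'(w)^2\nabla\ell$. Dividing \eqref{key} by $F'(w)^2$ and using \eqref{alg}, we get
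\[
\dv(B\nabla\ell)+2qc^2Q=2mQ,
\]
which is \eqref{sub}. To obtain \eqref{id}, apply \eqref{div} to $Z=b(w)B\nabla\ell$, which has degree $-1$, and use \eqref{kappa} and \eqref{alg}.
\end{proof}

The lower bound for the total curvature now follows by the argument of \cite{CJK}.

\begin{proposition}\label{prop-low}
Suppose that $u$ is not flat, and let $k$ be the number of components of $\partial\Omega$. Then $w<1$ in $\Omega$, $Q\not\equiv0$, $k\ge2$, and
\begin{equation}\label{GB}
\int_{\partial\Omega}\kappa=|\Omega|+2\pi(k-2)\ge|\Omega| .
\end{equation}
\end{proposition}

\begin{proof}
If $Q\equiv0$, then $u$ is linear on the connected set $\{u>0\}$, and the boundary conditions make it flat. Hence $Q\not\equiv0$. Since $s>0$ in $\Omega$, \eqref{sub} shows that $\ell$ is a nonconstant subsolution of a linear elliptic equation in $\{u>0\}$. Being zero-homogeneous, it attains its maximum at a point of $\overline\Omega$. The strong maximum principle gives $\ell<0$ in $\Omega$. Then Hopf's lemma and \eqref{kappa} give $\kappa>0$ on $\partial\Omega$.

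The Euler characteristic of $\Omega$ is $2-k$. So the equality in \eqref{GB} is the Gauss--Bonnet formula, and it remains to exclude $k=1$.

If $k=1$, then $\partial\Omega$ is a simple closed spherical curve with positive geodesic curvature. By a classical theorem \cite{Fe}, such a curve lies in an open hemisphere, say $\{x\cdot e<0\}$. The complement of $\Omega$ has area $2\pi-\int_{\partial\Omega}\kappa<2\pi$. Therefore the closed hemisphere $\{x\cdot e\ge0\}$ is contained in $\Omega$.

Let $a>0$ be the largest number such that $u\ge a\,x\cdot e$ on this hemisphere. As $u>0$ on the equator, equality holds at some point with $x\cdot e>0$. The function $z=u-a\,x\cdot e$ is nonnegative and solves $\tr(BD^2z)=0$ in the half-space $\{x\cdot e>0\}$. By the strong maximum principle it vanishes there identically. This contradicts $u>0$ on the equator.
\end{proof}

\section{Upper bounds for the total curvature}\label{s4}

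Throughout this section $u$ is a nonflat stable regular cone. We begin by transferring \eqref{stab} to the sphere.

\begin{lemma}\label{lem-sph}
Let $\psi\in C^1((0,\infty))$ be positive, with $\psi(1)=1$, and put $\theta=w\psi'(w)/\psi(w)$. Then
\begin{equation}\label{sph}
\int_{\partial\Omega}\kappa\le\int_\Omega\sigma\,\psi(w)^2\Big[\theta^2c^2Q-\theta(1-q)c^2s\alpha+\frac{1+(q-1)s^2}4\Big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\R)$ with $\int\zeta^2=1$. For $T\ge1$, insert
\[
\varphi=|x|^{-1/2}\,\psi(w)\,\zeta\big(T^{-1}\log|x|\big)
\]
in \eqref{stab} and pass to polar coordinates. The left-hand side equals $T\int_{\partial\Omega}\kappa$. The terms containing $\zeta'$ stay bounded as $T\to\infty$, so the right-hand side equals
\[
T\int_\Omega\sigma\,\psi(w)^2\,B\Big(\theta\nabla\ell-\frac x2\Big)\cdot\Big(\theta\nabla\ell-\frac x2\Big)+O(1).
\]
Divide by $T$, let $T\to\infty$, and expand by means of \eqref{alg}.
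\end{proof}

We now choose $\psi$ so that the second-order terms in \eqref{sph} and \eqref{id} match. Define
\[
\psi(t)=\exp\int_1^t\big(1-q(r)\big)_+\frac{dr}r,\qquad \rho(t)=\sigma(t)\psi(t)^2 .
\]
Then $\rho(1)=1$ and $t\rho'(t)=|1-q(t)|\,\rho(t)$. Since $w<1$, we have $0<\rho(w)\le1$ in $\Omega$. We use the abbreviations
\[
\e=1-q,\qquad R=|\e|c^2Q-\e c^2s\alpha .
\]

\begin{proposition}\label{prop-gen}
Assume \eqref{ell}, with $0<\lambda\le1\le\Lambda$. Then
\begin{equation}\label{master}
\lambda\int_{\partial\Omega}\kappa\le\int_\Omega\rho(w)\Big[\frac{1-\e s^2}4-\big(\min\{q,1\}-\lambda\big)R-2(1-\lambda)s^2Q\Big].
\end{equation}
If $\lambda<\Lambda$, then
\begin{equation}\label{up-gen}
\int_{\partial\Omega}\kappa<\frac{\Lambda}{4\lambda}\,|\Omega| .
\end{equation}
\end{proposition}

\begin{proof}
For our choice of $\psi$ we have $\theta=\e_+$. Thus \eqref{sph} and \eqref{id}, with $b=\rho$, read
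\[
\int_{\partial\Omega}\kappa\le\int_\Omega\rho(w)\Big[\e_+R+\frac{1-\e s^2}4\Big],
\qquad
\int_{\partial\Omega}\kappa=\int_\Omega\rho(w)\big[R+2s^2Q\big].
\]
Subtract $(1-\lambda)$ times the second relation from the first. Since $1-\e_+=\min\{q,1\}$, the result is \eqref{master}.

Put $\tau=\min\{q,1\}-\lambda$, so that $0\le\tau\le\min\{q,1\}$. From $Q\ge m\alpha^2$ we obtain
\[
-R\le|\e|c^2\big(s|\alpha|-m\alpha^2\big)\le\frac{|\e|c^2s^2}{4m}.
\]
Where $\e\ge0$, we use $\tau\le q$ and $qc^2\le m$ to get
\[
\frac{1-\e s^2}4-\tau R\le\frac{1-\e s^2}4+\frac{\e s^2}4=\frac14 .
\]
Where $\e<0$, we use $\tau\le1$ and $s^2\le m$ to get
\[
\frac{1-\e s^2}4-\tau R\le\frac{1+|\e|s^2}4+\frac{|\e|c^2}4=\frac q4 .
\]
In both cases the bound is at most $\Lambda/4$. Therefore
\[
\lambda\int_{\partial\Omega}\kappa\le\frac\Lambda4|\Omega|-2(1-\lambda)\int_\Omega\rho(w)s^2Q .
\]
If $\lambda<1$, this proves \eqref{up-gen}, because $Q\not\equiv0$. If $\lambda=1<\Lambda$, then $\tau=0$ and the integrand in \eqref{master} is at most $(1+(\Lambda-1)s^2)/4$. This is strictly less than $\Lambda/4$ near $\partial\Omega$, and \eqref{up-gen} follows again.
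\end{proof}

For the $p$-Laplacian, a further identity lets us replace $s^2$ by $1/3$, up to an error that we can control.

\begin{proposition}\label{prop-p}
Let $F(t)=t^p/p$, with $1<p<2$ or $p\ge3$, and let $K_p$ be as in \eqref{Kp}. Then
\[
\int_{\partial\Omega}\kappa<K_p\,|\Omega| .
\]
\end{proposition}

\begin{proof}
For $\gamma\in\R$, the field $Z=u\,w^{\gamma-p}\,V$ has degree one and vanishes on $\partial\Omega$. On $\Omega$ it satisfies
\[
\dv Z=w^\gamma\big(1+(\gamma-p)s\,\nu\cdot\nabla\ell\big),\qquad Z\cdot x=w^\gamma s^2 .
\]
By \eqref{div} and \eqref{alg},
\begin{equation}\label{third}
\int_\Omega w^\gamma\big[1-3s^2+(p-\gamma)c^2s\alpha\big]=0 .
\end{equation}

\emph{Case $p\ge3$.} We use \eqref{sph} with $\psi\equiv1$, multiply it by $4$, and add $(p-2)/3$ times \eqref{third} with $\gamma=p$. This gives
\[
4\int_{\partial\Omega}\kappa\le\int_\Omega\Big[w^{p-2}+\frac{p-2}3w^p+(p-2)s^2w^{p-2}(1-w^2)\Big].
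\]
Since $s\le1$ and $w<1$, the integrand is at most $g(w)$, where
\[
g(t)=(p-1)t^{p-2}-\frac{2(p-2)}3\,t^p .
\]
For $p\ge3$ and $0<t<1$ we have
\[
g'(t)=(p-2)t^{p-3}\Big(p-1-\frac{2p}3t^2\Big)>0 .
\]
Hence $g(w)<g(1)=(p+1)/3$ in $\Omega$, as required.

\emph{Case $1<p<2$.} Here $q=p-1$ and $\e=2-p$ are constants in $(0,1)$, and $\rho(t)=t^\e$. Inequality \eqref{master} with $\lambda=q$ becomes
\[
q\int_{\partial\Omega}\kappa\le\int_\Omega w^\e\Big[\frac{1-\e s^2}4-2\e s^2Q\Big].
\]
We subtract $\e/12$ times \eqref{third} with $\gamma=\e$, noting that $p-\e=2q$ and $3-\e=p+1$. Using also $Q\ge qc^2\alpha^2$, we obtain
\[
q\int_{\partial\Omega}\kappa\le\int_\Omega w^\e\Big[\frac{p+1}{12}-\e qc^2\Big(\frac{s\alpha}6+2s^2\alpha^2\Big)\Big].
\]
For every real $y$ we have $y/6+2y^2\ge-1/288$. Since $w<1$ and $\e c^2<1$, it follows that
\[
q\int_{\partial\Omega}\kappa<\Big(\frac{p+1}{12}+\frac q{288}\Big)|\Omega|=qK_p|\Omega| .\qedhere
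\]
\end{proof}

\section{Proof of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Section \ref{s2} we may assume that $\Omega$ is connected. Increasing $\Lambda$ if necessary, we may also assume that $\Lambda=4\lambda$. If $u$ were not flat, \eqref{up-gen} would give $\int_{\partial\Omega}\kappa<|\Omega|$, contradicting \eqref{GB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u$ be a stable regular cone. Again we may assume that $\Omega$ is connected. For $2\le p\le3$, we apply Theorem \ref{thm2} with $\lambda=1$ and $\Lambda=2$. For $3\le p\le11$, we have $K_p\le1$. For $\frac65\le p<2$, we have
\[
K_p\le K_{6/5}=\frac{11}{12}+\frac1{288}<1 .
\]
In these last two ranges, Propositions \ref{prop-low} and \ref{prop-p} are incompatible for a nonflat cone. Hence $u$ is flat.

Now let $u\not\equiv0$ be one-homogeneous and minimize $\mathcal J_p$ in a ball centered at the origin. Its set of nonregular free boundary points is invariant under dilations. By (F3) this set contains no segment, so it is contained in $\{0\}$. In $\{u>0\}$ the function $u$ is $p$-harmonic with $|\nabla u|\ge u/|x|>0$, and therefore smooth. Together with (F2), this shows that $u$ is a regular cone. It is stable by Lemma \ref{lem-stab}, and hence flat.
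\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Propositions \ref{prop-low} and \ref{prop-p},
\[
0\le2\pi(k-2)<(K_p-1)|\Omega| .
\]
In particular $K_p>1$. Since $|\Omega|<4\pi$, we conclude that $k<2K_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-eps}]
Suppose that the statement fails. Then there are minimizers $u_j$ in $B_2$ with $0\in\Gamma(u_j)$ and
\[
\int_{B_1}|x\cdot\nabla u_j-u_j|\,dx\le\frac1j,
\]
each having a nonregular free boundary point in $B_{1/j}$. By (F1), a subsequence converges to a locally Lipschitz minimizer $u_0$ with $0\in\Gamma(u_0)$. Passing to the limit in the sense of distributions gives $x\cdot\nabla u_0=u_0$ in $B_1$. So $u_0$ agrees in $B_1$ with a nonzero one-homogeneous function.

The proof of Theorem \ref{thm1} used minimality only in a ball, so $u_0=(x\cdot e)_+$ in $B_1$. By (F2), all points of $\Gamma(u_j)\cap B_{r_0}$ are regular for large $j$, a contradiction.
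\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases the limit of $u_{r_j}$ is a nonzero homogeneous minimizer, by (F1). It is flat by Theorem \ref{thm1}, and (i) follows from (F2).

In case (ii), (F2) and scaling give
\[
[\nabla u]_{C^{0,\mu}(\{u>0\}\cap B_{r_0r_j})}\le Cr_j^{-\mu}\longrightarrow0 .
\]
So $\nabla u$ equals a constant vector $e$ in $\{u>0\}$, and $|e|=1$ by the free boundary condition. Each component of $\{u>0\}$ is then a half-space with inner normal $e$, so there is only one. Since $0\in\Gamma(u)$, we obtain $u=(x\cdot e)_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, \emph{A free boundary problem for quasi-linear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 11 (1984).

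\bibitem{AnCiFa} C. A. Antonini, G. Ciraolo, A. Farina, \emph{Interior regularity results for inhomogeneous anisotropic quasilinear equations}, Math. Ann. 387 (2023).

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, \emph{Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. 350 (2004).

\bibitem{CM} A. Cianchi, V. G. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018).

\bibitem{DP} D. Danielli, A. Petrosyan, \emph{A minimum problem with free boundary for a degenerate quasilinear operator}, Calc. Var. Partial Differential Equations 23 (2005).

\bibitem{DNY} A. De Rosa, R. Neumayer, H. Yu, \emph{Singular set estimates in quasilinear Alt--Caffarelli problems}, arXiv:2610.34986.

\bibitem{DJ} D. De Silva, D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).

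\bibitem{Fe} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. 101 (1929).

\bibitem{GM} U. Guarnotta, S. Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, Anal. PDE 16 (2023).

\bibitem{JS} D. Jerison, O. Savin, \emph{Some remarks on stability of cones for the one-phase free boundary problem}, Geom. Funct. Anal. 25 (2015).

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).

\bibitem{O} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), github.com/openai/math.

\bibitem{P} A. Petrosyan, \emph{On the full regularity of the free boundary in a class of variational problems}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem{W} G. S. Weiss, \emph{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. 9 (1999).

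\end{thebibliography}

\end{document}
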